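# The thin choice conjecture holds, and strong unambiguity is EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 2013 conjecture of Bilkowski and Skrzypczak that monadic second-order logic (MSO) cannot define a choice function on trees with countably many branches. The main tool is a uniqueness lemma for finite monoids of maps in which every map has a fixed point. We then characterise the regular languages of infinite trees that are unambiguous together with their complements, and prove that deciding this property is EXPTIME-complete.

## 1. Introduction

A set $X\subseteq\{0,1\}^*$ is *thin* if its prefix closure has only countably many infinite branches. A formula $\varphi(x,X)$, evaluated in the full binary tree, *chooses from* $X$ if exactly one $x\in X$ satisfies it.

A tree automaton is *unambiguous* if it has at most one accepting run on each tree. A language is *unambiguous* if such an automaton recognises it. It is *strongly unambiguous*, or *bi-unambiguous*, if its complement is unambiguous too.

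### Previous results

Gurevich and Shelah [GS] proved that no MSO formula chooses from all nonempty sets. Carayol and Löding [CL] gave a proof using automata, with counterexamples that are not thin. Undefinability of choice implies that the language "some node is labelled $a$" is not unambiguous [CLNW]. It also underlies the ambiguity hierarchy of Rabinovich and Tiferet [RT]. In the other direction, Hummel [Hu] constructed a strongly unambiguous language outside the σ-algebra generated by the analytic sets.

Bilkowski and Skrzypczak [BS] (see also [Sk]) conjectured that choice is undefinable even on thin sets. They proved this equivalent to the existence of *consistent markings* of all trees in all finite thin algebras. They also gave a test for strong unambiguity. It is always sound and is complete for deterministic languages, but its completeness in general depends on the conjecture. Blumensath [Bl] records the conjecture as open in 2026.

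### New results

**Theorem A.** Every MSO formula $\varphi(x,X)$ fails to choose from some nonempty regular thin antichain. Even with fixed set parameters, no MSO formula chooses from all nonempty thin sets.

This also rules out formulas evaluated inside thin trees, by relativising them to the prefix closure of $X$.

**Theorem B.** In every finite algebra, every tree has a consistent marking. Such a marking exists inside any closed family of allowed values.

**Theorem C.** Deciding whether a given nondeterministic parity tree automaton recognises a strongly unambiguous language is EXPTIME-complete.

The terms in Theorem B are defined in Section 4. Given Theorem A, the existence of consistent markings and the decidability in Theorem C can be obtained from [BS]. We prove both directly, following their strategy of lifting markings for the second. The exponential upper bound needs a further argument. We do not settle whether unambiguity of a language alone is decidable.

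### The idea

Hummel forces uniqueness by an extremal choice: his automaton follows the *leftmost* good branch. Extremes play a similar role for the values carried along a branch. Suppose two trajectories are driven by the same monotone maps on a finite chain. If one of them passes through both extreme values, then the two merge.

Lemma 1 gives a version that needs no order. If every composite map has a fixed point, it is enough for one trajectory to keep passing through *all* values. A minimality argument then produces thin trees in which the path to every leaf does so.

### Conventions and standard facts

A tree over a finite alphabet $A$ is a map $t:\{0,1\}^*\to A$. The set of trees is $T_A$, the subtree at $v$ is $t_v$, and $\bar d=1-d$. Automata are nondeterministic parity automata with a set of initial states, unless stated otherwise. We use the following facts.

* The MSO-definable tree languages are those recognised by automata. Every nonempty one contains a regular tree, meaning a tree with finitely many distinct subtrees [Ra].
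* A parity word automaton with $n$ states has an equivalent deterministic parity automaton with $2^{\mathrm{poly}(n)}$ states and $\mathrm{poly}(n)$ priorities. It is computable in time exponential in $n$ and polynomial in the alphabet size [Pi].
* Emptiness of alternating parity tree automata is in EXPTIME [MS, EJ].
* Rabin games with $N$ positions and $k$ pairs are determined and solvable in time $(Nk)^{O(k)}$ [EJ].
* Universality of nondeterministic tree automata is EXPTIME-hard, already on finite trees [Se].

## 2. The uniqueness lemma

Maps are composed from right to left.

**Lemma 1.** Let $M$ be a monoid of maps from a finite set $H$ to itself, each of which has a fixed point. Let $m=m_1\cdots m_k$ with $m_i\in M$, and suppose that $mx=x$ and
$$H=\{m_{i+1}\cdots m_kx:0\le i\le k\}.$$
Then $x$ is the only fixed point of $m$.

The proof uses a digraph of pairs, as in Trahtman's work on aperiodic automata [Tr], and minimal images, as in tame congruence theory [HM].

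*Proof.* Take a counterexample with $|H|$ least. Let $e$ be an idempotent positive power of $m$ and let $E=eH$. Then $E$ is the set of fixed points of $e$, so $x\in E$ and $|E|\ge2$. For every $z\in H$, the hypothesis gives $f_z,g_z\in M$ with
$$e=f_zg_z,\qquad g_zx=z.$$

**Step 1. Every $M$-invariant equivalence $\theta$ other than equality has $E$ inside one class.**

The hypotheses of the lemma hold on the smaller set $H/\theta$ for $e$, written as a power of $m_1\cdots m_k$. So the class of $x$ is the only class fixed by $e$.

**Step 2. Among the nonconstant maps in $eMe$ with smallest image size, some map $u$ has $x$ in its image.**

The map $e$ is nonconstant, so we can take a nonconstant $u_0\in eMe$ of smallest image size. Pick $p\ne q$ in $u_0H$. The equivalence generated by the pairs $(gp,gq)$, for $g\in M$, is invariant. By Step 1, a chain of such pairs links $x$ to another point of $E$.

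Apply $e$ to this chain. Its endpoints do not move, so its first nontrivial link is a two-element set $\{egp,egq\}$ containing $x$. Put $u=egu_0$. This map lies in $eMe$, is nonconstant, has $x$ in its image, and has image no larger than that of $u_0$.

Put $U=uH\subseteq E$ and fix $y\in U\setminus\{x\}$. Let $D$ be the digraph on $H$ with edges $gx\to gy$, for $g\in M$. Every element of $M$ maps edges to edges.

**Step 3. There is a directed path in $D$ from any point of $E$ to any other.**

Every $z\in H$ has the outgoing edge $z\to g_zy$. Following these edges leads to a cycle. Hence, for some $z$, there is a directed path from $g_zy$ to $z$. Its image under $f_z$ is a directed path from $y$ to $x$.

It follows that each edge $gx\to gy$ can be reversed by a directed path. Reachability is therefore an invariant equivalence. It relates $x$ and $y$, so Step 1 applies.

**Step 4. Some element of $M$ has no fixed point.**

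Let $G$ be the set of permutations of $U$ that are restrictions of maps in $uM$. It is closed under composition.

Take $z\in U$ and $z'\in U\setminus\{z\}$. Since $u=ue$, both have $u$-preimages in $E$. Apply $u$ to a directed path from the first preimage to the second. The first nontrivial edge of the resulting path gives $g\in M$ with
$$ugx=z\ne ugy.$$
Since $x,y\in U$, the map $ugu\in eMe$ is nonconstant. Its image is $ugU\subseteq U$, which equals $U$ by minimality. Thus $ug$ permutes $U$ and sends $x$ to $z$.

So $G$ is a transitive permutation group on at least two points. Its elements have on average one fixed point, and the identity has more than one. Hence some element of $G$ has none (Jordan's theorem). The corresponding map in $uM$ sends $H$ into $U$, so it has no fixed point in $H$. This is a contradiction. ∎

**Lemma 2.** Let $M$ and $H$ be as in Lemma 1. Suppose that $m_i\in M$, $x_{i-1}=m_ix_i$ and $y_{i-1}=m_iy_i$ for all $i\ge1$. If $(x_i)$ takes every value in $H$ infinitely often, then $x_i=y_i$ for all $i$.

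*Proof.* Some pair $(x,y)$ equals $(x_i,y_i)$ infinitely often. Choose two such indices $i<j$ with $\{x_i,\dots,x_j\}=H$. The map $m_{i+1}\cdots m_j$ fixes both $x$ and $y$, so $x=y$ by Lemma 1. The sequences thus agree at infinitely many indices, and agreement propagates to all smaller indices. ∎

## 3. Proof of Theorem A

### Contexts

For $d\in\{0,1\}$ and $X,Y\subseteq\{0,1\}^*$, put
$$(d,Y)[X]=dX\cup\bar dY.$$
A *context over* a family $\mathcal F$ of sets is a word $C=(d_1,Y_1)\cdots(d_k,Y_k)$ with all $Y_i\in\mathcal F$. It acts on sets by composition. Its *hole* is $w_C=d_1\cdots d_k$, and $C[X]$ is the disjoint union of $C[\emptyset]$ and $w_CX$.

For nonempty $C$, put
$$C^\omega=w_C^*\,C[\emptyset]=\bigcup_{j\ge1}C^j[\emptyset].$$
Then $C[C^\omega]=C^\omega$.

Call a nonempty family $\mathcal F$ *stable* if it contains $C[X]$ and $C^\omega$ for all $X\in\mathcal F$ and all nonempty contexts $C$ over $\mathcal F$. The family $\mathcal T$ of nonempty regular thin antichains is stable. For thinness of $C^\omega$, note that every branch of its prefix closure other than $w_C^\omega$ enters one of countably many copies of the sets $Y_i$.

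### Types

Suppose that $\varphi$ chooses from every member of $\mathcal T$. Take an automaton, with state set $Q$, that accepts the tree encoding $(X,Z)$ exactly when $Z=\{z\}$ and $\varphi(z,X)$ holds. Let $\operatorname{tp}(X)$ be the set of states from which it accepts $(X,\emptyset)$. Replacing the part of a run below the hole gives two facts.

* **(T1)** $\operatorname{tp}(C[X])$ depends only on $C$ and $\operatorname{tp}(X)$.
* **(T2)** If $\operatorname{tp}(X)=\operatorname{tp}(X')$ and $z\in C[\emptyset]$, then $\varphi(z,C[X])$ is equivalent to $\varphi(z,C[X'])$.

Choose a stable $\mathcal F\subseteq\mathcal T$ for which $H=\operatorname{tp}(\mathcal F)$ has least cardinality. By (T1), the contexts over $\mathcal F$ induce a monoid of maps on $H$. Each has a fixed point: a nonempty context $C$ fixes $\operatorname{tp}(C^\omega)$. So Lemma 1 applies to this monoid.

### Forcing the path to every element through a given set

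For $X\in\mathcal F$, let $\mathcal F_X$ consist of the sets $Y\in\mathcal F$ with the following property:

> For every $z\in Y$ there is a nonempty context $C$ over $\mathcal F$ such that $Y=C[X]$ and $z\in w_CX$.

**Claim.** The family $\mathcal F_X$ is stable. Hence $\operatorname{tp}(\mathcal F_X)=H$ by minimality.

*Proof.* It contains $0X\cup1X$. Let $C$ be a nonempty context over $\mathcal F_X$. Let $Y$ be either $C^\omega$ or $C[Y']$ with $Y'\in\mathcal F_X$, and let $z\in Y$. It suffices to find a context $B$ over $\mathcal F$ and a set $V\in\mathcal F_X$ with $Y=B[V]$ and $z\in w_BV$. We can then compose $B$ with the context supplied by $V$.

This is immediate if $Y=C[Y']$ and $z\in w_CY'$. In all other cases, $Y=C'[W]$ and $z\in C'[\emptyset]$ for some power $C'$ of $C$ and some $W\in\mathcal F$. Write $C'=B_1(d,V)B_2$ with $z\in w_{B_1}\bar dV$. Then $B=B_1(\bar d,B_2[W])$ works. ∎

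### The contradiction

Write $H=\{h_0,\dots,h_{n-1}\}$ and put $N=n|Q|$. By the claim, we can choose $X_0,\dots,X_N\in\mathcal F$ with
$$\operatorname{tp}(X_i)=h_{i\bmod n},\qquad X_i\in\mathcal F_{X_{i-1}}\quad(i\ge1).$$

Let $z$ be the element chosen from $X_N$. There are nonempty contexts $C_N,\dots,C_1$ over $\mathcal F$ such that
$$X_i=C_i[X_{i-1}],\qquad z\in w_{C_N}\cdots w_{C_1}X_0.$$

Fix an accepting run on $(X_N,\{z\})$, and let $q_i$ be its state at $w_{C_N}\cdots w_{C_{i+1}}$. There are $|Q|+1$ multiples of $n$ in $[0,N]$, so two of them, $i<j$, satisfy $q_i=q_j$. Put
$$B=C_N\cdots C_{j+1},\qquad D=C_j\cdots C_{i+1},$$
and write $z=w_Bw_Dz'$ with $z'\in X_i$. Repeating the part of the run on $D$ finitely many times preserves acceptance. Therefore
$$\varphi\bigl(w_Bw_D^kz',\,BD^k[X_i]\bigr)\quad\text{holds for all }k\ge1.\tag{1}$$

The context $D$ fixes $h_0$, and the intermediate types $\operatorname{tp}(X_i),\dots,\operatorname{tp}(X_j)$ exhaust $H$. By Lemma 1, it has no other fixed point in $H$. Hence
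$$\operatorname{tp}(D^\omega)=h_0=\operatorname{tp}(X_i).$$

Let $y$ be the element chosen from $B[D^\omega]\in\mathcal F$. Then $y\in BD^k[\emptyset]$ for some $k\ge1$. Since $B[D^\omega]=BD^k[D^\omega]$, fact (T2) gives $\varphi(y,BD^k[X_i])$.

The element in (1) lies in the copy of $X_i$ at the hole of $BD^k$, whereas $y$ does not. So two elements of $BD^k[X_i]\in\mathcal T$ satisfy $\varphi$, a contradiction.

### Parameters

Thinness is MSO-definable. By the Cantor–Bendixson theorem, it says that the prefix closure has no nonempty subset in which every node has two incomparable descendants. So "$\varphi(x,X,\bar P)$ chooses from all nonempty thin sets" is an MSO property of $\bar P$. If some tuple had this property, a regular tuple would. Regular parameters are MSO-definable and can be eliminated, contradicting what we just proved. ∎

## 4. Consistent markings: proof of Theorem B

We use only the following part of the structure of a finite thin algebra of [BS].

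An *algebra* consists of a finite nonempty set $H$, an operation $a:H^2\to H$ for each $a\in A$, and a *product*
$$\pi:(A\times\{0,1\}\times H)^\omega\to H.$$
Triples $(a,d,h)$ are called *steps*. They act on $H$ by
$$(a,0,h)x=a(x,h),\qquad(a,1,h)x=a(h,x).$$
We require that $\pi(cw)=c\,\pi(w)$ for every step $c$, and that every fibre of $\pi$ is ω-regular.

An infinite path $p=(v_i)$, with $v_{i+1}=v_id_i$, may start at any node. Its *side nodes* are the nodes $v_i\bar d_i$. A *marking* of a tree $t$ is a map $\tau:\{0,1\}^*\to H$. It is *consistent* if every infinite path $p$ satisfies
$$\tau(v_0)=\pi(w_\tau(p)),\qquad\text{where }w_\tau(p)=\bigl(t(v_i),d_i,\tau(v_i\bar d_i)\bigr)_{i\ge0}.\tag{2}$$

Consistency implies *local consistency*: $\tau(v)=t(v)(\tau(v0),\tau(v1))$ for all $v$. For a locally consistent marking, (2) holds for a path as soon as it holds for one of its tails.

A *closed family* on $t$ consists of nonempty sets $F_v\subseteq H$ such that:

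* **(F1)** $t(v)(F_{v0},F_{v1})\subseteq F_v$ for every $v$.
* **(F2)** For every infinite path and all choices $h_i\in F_{v_i\bar d_i}$, the product of $(t(v_i),d_i,h_i)_{i\ge0}$ lies in $F_{v_0}$.

Theorem B asserts that *for every closed family there is a consistent marking with $\tau(v)\in F_v$ for all $v$.* Its first sentence is the case $F_v=H$.

*Proof.* For a fixed algebra, the counterexamples $(t,F)$ form an MSO-definable set of trees. We may therefore assume that $(t,F)$ is regular.

Call the subtree of $(t,F)$ at $v$ the *sort* of $v$. There are finitely many sorts, and the sort of a node determines its label and the sorts of its children. Keep these sorts fixed. Shrink $F$ to a family that is minimal among the closed families in which $F_v$ depends only on the sort of $v$. Write $F_s$ for its value at sort $s$.

**Pieces.** Let $x=(x_s)_s\in\prod_sF_s$. An *$x$-piece at $v$* is a marked, possibly infinite, prefix of the subtree at $v$ such that:

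* every node has two children or none, and $v$ has two;
* the mark of every node $w$ lies in $F_w$;
* every leaf of sort $s$ is marked $x_s$;
* local consistency holds at inner nodes, and (2) holds on all infinite paths in the piece.

Let $G_v\subseteq F_v$ be the set of root marks of $x$-pieces at $v$. It depends only on the sort of $v$. It is nonempty, as the three-node piece shows.

The family $G$ is closed. For (F1), join two pieces under their parent. For (F2), attach pieces at the side nodes of the path, and mark each node of the path by the product of the corresponding tail. These marks lie in $F$ by (F2) and are locally consistent. Every infinite path in the result is a tail of the original path or has a tail in an attached piece. So the result is an $x$-piece.

By minimality, $G=F$. Thus, for every $x$, every element of $F_v$ is the root mark of an $x$-piece at $v$.

**Gluing.** For each sort $s$, list $F_s$ periodically as $f_{s,0},f_{s,1},\dots$. Give the root any mark in $F_\epsilon$ and call it a *junction*.

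At each junction $v$, attach an $x$-piece whose root mark is the mark of $v$. Here $x_s=f_{s,k}$, where $k$ is the number of junctions of sort $s$ among the prefixes of $v$, including $v$. The leaves of the piece become new junctions. Every piece has positive depth, so this process marks the whole tree. The resulting marking $\tau$ lies in $F$ and is locally consistent.

**Consistency.** A path with finitely many junctions has a tail in one piece, so it satisfies (2).

Any other path contains infinitely many junctions of some sort $s$. List them as $u_0,u_1,\dots$. By construction, $\tau(u_i)$ takes every value in $F_s$ infinitely often.

Consider all words of steps read along finite downward paths from sort $s$ to sort $s$, with arbitrary side values from $F$. These words are closed under concatenation. By (F1), they induce a monoid of maps on $F_s$. A nonempty such word $w$ has the fixed point $\pi(w^\omega)$, which lies in $F_s$ by (F2).

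Let $y_i\in F_s$ be the product of the tail of our path from $u_i$, with side values given by $\tau$. Let $m_i$ be the map induced by the segment from $u_{i-1}$ to $u_i$. Then
$$\tau(u_{i-1})=m_i\tau(u_i),\qquad y_{i-1}=m_iy_i.$$
Lemma 2 gives $\tau(u_0)=y_0$. So (2) holds for a tail of the path, and hence for the path. ∎

**Corollary 3 (lifting).** Let $f:K\to H$ be a surjective homomorphism of algebras. Every consistent $H$-marking $\tau$ of a tree equals $f\circ\sigma$ for some consistent $K$-marking $\sigma$ of that tree.

*Proof.* The sets $f^{-1}(\tau(v))$ form a closed family. ∎

## 5. A characterisation of strong unambiguity

An *evaluation* is a surjection $\alpha:T_A\to H$ onto an algebra such that $v\mapsto\alpha(t_v)$ is a consistent marking of every tree $t$.

Every automaton $\mathcal A$ gives an evaluation. Let $\alpha_{\mathcal A}(t)$ be the set of states from which $t$ is accepted, and let $H_{\mathcal A}$ be the image of $\alpha_{\mathcal A}$. Put
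$$a(S_0,S_1)=\{q:\text{some transition }(q,a,q_0,q_1)\text{ has }q_0\in S_0,\ q_1\in S_1\}.$$

The *path automaton* of $\mathcal A$ is a word automaton with the same states and priorities. On a step $(a,d,S)$, it may move from $q$ to $q_d$ whenever $\mathcal A$ has a transition $(q,a,q_0,q_1)$ with $q_{\bar d}\in S$. Let $\pi(w)$ be the set of states from which it accepts $w$.

Splitting a tree run into a path and its side subtrees proves (2) for the marking $v\mapsto\alpha_{\mathcal A}(t_v)$. All side values in $H_{\mathcal A}$ are realised by trees, so $H_{\mathcal A}$ is closed under these operations. Finally, $L(\mathcal A)=\alpha_{\mathcal A}^{-1}(P)$, where $P$ consists of the sets that contain an initial state.

In the rest of this section, $\alpha:T_A\to H$ is any evaluation, $P\subseteq H$ and $L=\alpha^{-1}(P)$.

**Proposition 4.** Suppose that $L$ is unambiguous. If $t$ has a consistent marking $\tau$ with $\tau(\epsilon)\in P$, then $t\in L$.

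*Proof.* Take an unambiguous automaton $\mathcal U$ for $L$, and delete the states that occur in no accepting run. From each remaining state there is at most one accepting run on each tree. Otherwise we could graft two such runs into an accepting run that contains the state.

Put $\beta=\alpha_{\mathcal U}$. The set $K=\{(\alpha(s),\beta(s)):s\in T_A\}$ is a subalgebra of $H\times H_{\mathcal U}$ that projects onto $H$. By Corollary 3, $\tau$ lifts to a consistent $K$-marking $(\tau,\sigma)$. Its root value is the value of some tree in $L$, so $\sigma(\epsilon)$ contains an initial state $q_I$.

For each node $v$ and each $q\in\sigma(v)$, exactly one transition $(q,t(v),q_0,q_1)$ has $q_0\in\sigma(v0)$ and $q_1\in\sigma(v1)$. Existence is local consistency. For uniqueness, write $\sigma(vd)=\beta(s_d)$. Two such transitions would give two accepting runs from $q$ on the tree with root label $t(v)$ and subtrees $s_0,s_1$.

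Starting from $q_I$, these transitions define a run $\rho$ on $t$. Let $p$ be a branch. By consistency, the path automaton has an accepting run on $w_\sigma(p)$ from $q_I$. Its state at a node $v$ accepts the remaining tail, so it lies in $\sigma(v)$. By uniqueness of the transitions, this run is the restriction of $\rho$ to $p$. Hence $\rho$ is accepting. ∎

**Theorem 5.** The language $L$ is strongly unambiguous if and only if

> $(\ast)$ no tree has two consistent markings $\tau,\tau'$ with $\tau(\epsilon)\in P$ and $\tau'(\epsilon)\notin P$.

*Proof.* Necessity follows by applying Proposition 4 to $L$ and to its complement.

Assume $(\ast)$. Let $R\subseteq H^2$ consist of the pairs of root values of two consistent markings of a common tree. It is symmetric, and it is reflexive because $\alpha$ is surjective.

The product preserves $R$. Indeed, take two infinite words of steps with the same letters and directions and with $R$-related side values. Attach witnessing trees at the side nodes of a path with these letters and directions. Mark the path in two ways, by the products of the tails of the two words. Both resulting markings are consistent. Joining two witnesses under a root shows likewise that the binary operations preserve $R$.

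By reflexivity, the transitive closure $\sim$ of $R$ is the relational power $R^{|H|}$. Thus two words with the same letters and directions and with $\sim$-related side values are linked by $|H|$ simultaneous $R$-changes. It follows that $\sim$ is compatible with the product as well as the binary operations. The quotient $H/{\sim}$ is an algebra, because letter-to-letter images preserve ω-regularity. By $(\ast)$, the set $P$ is a union of classes.

By Corollary 3, any two consistent $H/{\sim}$-markings of a tree lift to consistent $H$-markings. Restricting to subtrees shows that the lifts are $R$-related at every node. So the two original markings are equal. Thus every tree $t$ has exactly one consistent $H/{\sim}$-marking, namely $v\mapsto[\alpha(t_v)]$.

Consistency of all tails of a branch is an ω-regular condition. Build a tree automaton that guesses an $H/{\sim}$-marking and checks this condition on every branch with a deterministic parity word automaton. It has exactly one accepting run on each tree. Restricting the root mark to $P/{\sim}$, or to its complement, gives unambiguous automata for $L$ and its complement. ∎

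**Two examples.** In both, the characteristic function of the language is an evaluation onto $\{0,1\}$.

For "some node is labelled $a$", the constant marking $1$ is consistent even on a tree without $a$. Proposition 4 recovers the result of [CLNW] that this language is not unambiguous.

Hummel's language asks for an $a$-labelled branch that turns left infinitely often. Such a branch forces the root mark to be $1$. Conversely, if the root is marked $1$, follow the leftmost branch marked $1$. It is labelled $a$. It turns left infinitely often, since otherwise one of its tails would have product $0$. So $(\ast)$ holds, by Hummel's leftmost-branch argument.

## 6. Proof of Theorem C

### Upper bound

Let $\mathcal A$ have state set $Q$, with $|Q|=n$. For each $S\subseteq Q$, the condition $\alpha_{\mathcal A}(t)=S$ is recognised by an alternating automaton of polynomial size. So $H=H_{\mathcal A}$ and $P$ are computable in exponential time. It remains to decide $(\ast)$.

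**A game.** Builder starts by choosing $(S,S')\in P\times(H\setminus P)$. From $(S,S')$, he chooses a letter $a$ and pairs $(T_0,T_0'),(T_1,T_1')\in H^2$ with
$$S=a(T_0,T_1),\qquad S'=a(T_0',T_1').$$
He loses if he cannot move. Pathfinder then chooses a direction $d$, and play continues from $(T_d,T_d')$.

Each coordinate of an infinite play gives steps $c_0c_1\cdots$ and marks $S_i=c_iS_{i+1}$. Put $W_i=\pi(c_ic_{i+1}\cdots)$. Pathfinder wins if $S_i\ne W_i$ for some $i$ in some coordinate.

The game is ω-regular and hence determined. A winning strategy for Builder is exactly a counterexample to $(\ast)$. So $(\ast)$ holds if and only if Pathfinder wins.

Say that there is an *omission* at time $i$ if $W_i\not\subseteq S_i$, and a *false claim* at time $i$ if $S_i\not\subseteq W_i$.

A nondeterministic word automaton with $O(n)$ states detects the existence of an omission. It guesses $i$ and $q\notin S_i$, then runs the path automaton from $q$. We determinise it.

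A false claim at a *given* time $i$ can be detected by a *monitor*. For every $q\in S_i$, the monitor runs a deterministic parity automaton testing whether $q\notin W_i$. A monitor has $2^{\mathrm{poly}(n)}$ states. *Restarting* it at a later time makes it test that time instead.

The next lemma shows that polynomially many monitors suffice. The use of several online tokens is in the spirit of [HK].

**Lemma 6.** There is a rule for restarting $n^2$ monitors, depending only on the play so far, with the following property. If a coordinate has a false claim but no omission, then some monitor is restarted only finitely often, and there is a false claim at its last starting time.

*Proof.* Form the levelled graph with vertices $(i,q)$ for $q\in S_i$. Its edges from level $i$ to level $i+1$ are the transitions of the path automaton on $c_i$. Every vertex has a successor, since $S_i=c_iS_{i+1}$. We count a vertex among its own descendants.

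A tuple of $k$ vertices on level $i$ is a *$(k,r)$-tuple until time $j$* if, on each level from $i$ to $j$, their descendant sets are pairwise disjoint and have at most $r$ elements in total. It is *permanent* if this holds for all $j\ge i$.

Use one monitor for each $(k,r)\in\{1,\dots,n\}^2$, initially started at time $0$. If it was last started at time $i$, restart it at the first time $j>i$ at which level $i$ has no $(k,r)$-tuple until time $j$.

Suppose that a permanent $(k,r)$-tuple exists. Passing to successors gives one on every later level, so monitor $(k,r)$ is restarted only finitely often. The level of its last start contains a permanent $(k,r)$-tuple, because that level has only finitely many tuples.

Now assume that there is a false claim but no omission. Call a vertex $(i,q)$ *bad* if $q\notin W_i$. Bad vertices exist, and all their successors are bad. Since there is no omission, every vertex that is not bad has a successor that is not bad.

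Choose $k$ largest such that a permanent $(k,n)$-tuple exists. Then choose $r$ least such that a permanent $(k,r)$-tuple exists. We have $1\le k\le r\le n$. Let $(u_1,\dots,u_k)$ be such a tuple on the last starting level of monitor $(k,r)$. We show that some $u_l$ is bad.

Take a bad vertex $b$ on that level or a later one. If it shared no descendant with any $u_l$, then $b$, together with one descendant of each $u_l$ on its level, would form a permanent $(k+1,n)$-tuple. Hence some $u_l$ has a bad descendant $b'$.

Suppose that $b'$ had fewer descendants than $u_l$ on every level from its own onwards. Then $b'$, together with one descendant of each other member of the tuple, would form a permanent $(k,r-1)$-tuple. This contradicts the choice of $r$.

So, on some level, all descendants of $u_l$ are descendants of $b'$ and are therefore bad. It follows that $u_l$ is bad. ∎

Modify the game by giving Pathfinder $n^2$ monitors for each coordinate. He may restart any of them in any round. He wins an infinite play if, in some coordinate, either

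* the omission automaton accepts, or
* some monitor is restarted only finitely often and one of its automata accepts.

A win in the modified game is a win in the original game. Conversely, Lemma 6 turns a winning strategy for Pathfinder in the original game into one in the modified game.

The modified arena includes the states of polynomially many deterministic automata, so it has exponential size. Pathfinder's objective is a polynomial disjunction of conditions of this form: an even priority $p$ occurs infinitely often in a given automaton, while larger priorities and restarts of that automaton occur only finitely often. This is a Rabin condition with polynomially many pairs. The game can therefore be solved in exponential time.

### Lower bound

We reduce from universality. Given an automaton $\mathcal B$ over an alphabet with at least two letters, fix a letter $a$ and put
$$L=\{t:t_0\in L(\mathcal B)\text{ or }t_1\text{ contains }a\}.$$
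An automaton for $L$ is computable in polynomial time. If $\mathcal B$ is universal, then $L=T_A$ is strongly unambiguous.

Otherwise, fix $s\notin L(\mathcal B)$ and suppose that $L$ has an unambiguous automaton. Take as new initial states those $q_1$ for which some transition $(q,a,q_0,q_1)$ has $q$ initial and $s$ accepted from $q_0$.

The resulting automaton recognises "some node is labelled $a$". It is unambiguous, because two accepting runs on a tree $s'$ would extend to two accepting runs of the original automaton on $a(s,s')$. This contradicts the first example in Section 5.

Thus $L$ is strongly unambiguous exactly when $\mathcal B$ is universal. ∎

## References

[BS] M. Bilkowski, M. Skrzypczak. Unambiguity and uniformization problems on infinite trees. *CSL 2013*, LIPIcs 23, 81–100.

[Bl] A. Blumensath. The expansion problem for infinite trees. *Logical Methods in Computer Science* 22(1), 2026, article 20.

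[CL] A. Carayol, C. Löding. MSO on the infinite binary tree: choice and order. *CSL 2007*, 161–176.

[CLNW] A. Carayol, C. Löding, D. Niwiński, I. Walukiewicz. Choice functions and well-orderings over the infinite binary tree. *Central European Journal of Mathematics* 8, 2010, 662–682.

[EJ] E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM Journal on Computing* 29, 1999.

[GS] Y. Gurevich, S. Shelah. Rabin's uniformization problem. *Journal of Symbolic Logic* 48, 1983.

[HK] E. Hazard, D. Kuperberg. Explorable automata. *CSL 2023*.

[HM] D. Hobby, R. McKenzie. *The Structure of Finite Algebras*. AMS, 1988.

[Hu] S. Hummel. Unambiguous tree languages are topologically harder than deterministic ones. *GandALF 2012*; arXiv:1210.2463.

[MS] D. E. Muller, P. E. Schupp. Simulating alternating tree automata by nondeterministic automata. *Theoretical Computer Science* 141, 1995.

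[Pi] N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3), 2007.

[Ra] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141, 1969; and *Automata on Infinite Objects and Church's Problem*. AMS, 1972.

[RT] A. Rabinovich, D. Tiferet. Ambiguity hierarchy of regular infinite tree languages. *Logical Methods in Computer Science* 17(3), 2021, article 18.

[Se] H. Seidl. Deciding equivalence of finite tree automata. *SIAM Journal on Computing* 19, 1990.

[Sk] M. Skrzypczak. *Descriptive Set Theoretic Methods in Automata Theory*. Springer, 2016.

[Tr] A. N. Trahtman. The Černý conjecture for aperiodic automata. *Discrete Mathematics and Theoretical Computer Science* 9(2), 2007.
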